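# Optimal chromatic numbers for two-dimensional cover graphs and their subgraphs of large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trotter and Wang proved that graphs of incidence dimension at most four have unbounded chromatic number, as do graphs of large girth and eye parameter at most two. For all $n$ and $g$ we construct an $n$-vertex graph with girth at least $g$, eye parameter at most two, incidence dimension at most four, and chromatic number $n^{\Omega(1/(g+\log\log n))}$. For eye parameter two this is optimal up to the constant in the exponent. In particular, the largest chromatic number of the cover graph of an $n$-element two-dimensional poset, and of an $n$-point rectangle Delaunay graph, is $\exp(\Theta(\log n/\log\log n))$. This improves Tomon's lower bound $\exp(\Omega(\sqrt{\log n}))$ and matches Keller's upper bound. We also disprove, already in dimension two, the conjecture of Trotter and Wang that posets of bounded dimension whose cover graphs have girth at least five have cover graphs of bounded chromatic number.

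## 1. Introduction

We order $\mathbb R^2$ coordinatewise. Its finite subposets are exactly the finite posets of dimension at most two. Logarithms are natural unless a base is shown, and $\alpha(G)$ is the independence number of $G$.

The *incidence poset* $P_G$ of a graph $G$ consists of its vertices and edges, ordered by inclusion. The *eye parameter* $\operatorname{eye}(G)$ is the least number of linear orders on $V(G)$ such that no vertex lies strictly between the ends of an edge in all of them. We have $\dim(P_G)\le 2\operatorname{eye}(G)$ [TW, Proposition 1.2].

The *rectangle Delaunay graph* of a planar point set joins two points when the axis-parallel rectangle they span contains no third point. Using ranks in two orders as coordinates shows that every graph with $\operatorname{eye}(G)\le2$ is a spanning subgraph of a rectangle Delaunay graph.

### Previous results

Kříž and Nešetřil [KN] showed that cover graphs of two-dimensional posets have unbounded chromatic number. The main theorems of Trotter and Wang [TW, Theorems 2.3 and 2.7] show that the chromatic number is unbounded

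- among graphs with $\dim(P_G)\le 4$, and
- for every $g$, among graphs with $\operatorname{eye}(G)\le2$ and girth at least $g$.

Damásdi [D] also constructed rectangle Delaunay graphs with subgraphs of arbitrarily large girth and chromatic number.

Without a girth condition, the growth rate has been studied extensively. Chen, Pach, Szegedy and Tardos [CPST] obtained the lower bound $\Omega(\log n/(\log\log n)^2)$ from random point sets. Jin, Kwan and Lichev [JKL] sharpened it to $\Omega(\log n/\log\log n)$. The best bounds to date are the following.

- **Tomon** [T]: there are $n$-element two-dimensional posets whose cover graphs have $\alpha\le n\exp(-\Omega(\sqrt{\log n}))$, and hence $\chi\ge \exp(\Omega(\sqrt{\log n}))$.
- **Keller** [K, Theorems 1.1 and 1.2]: every $n$-point rectangle Delaunay graph has $\chi\le\exp(O(\log n/\log\log n))$. The same bound holds for conflict-free colourings, in which every axis-parallel rectangle meeting the point set contains some colour exactly once.

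### New results

A *diagram* is a graph whose vertices are finitely many points of the plane, no two sharing a coordinate, and each of whose edges joins a covering pair of this point set. Not every covering pair has to be an edge. The horizontal and vertical orders show that a diagram has eye parameter at most two.

**Theorem 1.** There is an absolute constant $c>0$ such that, for all integers $n\ge3$ and $g\ge4$, there is an $n$-vertex diagram $G$ of girth at least $g$ with
$$\alpha(G)\le n^{1-c/(g+\log\log n)}.$$
In particular, $\operatorname{eye}(G)\le2$, $\dim(P_G)\le4$, and $\chi(G)\ge n^{c/(g+\log\log n)}$.

Together with Keller's theorem, this determines the growth rates.

**Corollary 2.**

1. Uniformly for $4\le g\le\log n$, the largest chromatic number of an $n$-vertex graph with eye parameter at most two and girth at least $g$ is
$$\exp\left(\Theta\left(\frac{\log n}{g+\log\log n}\right)\right).$$
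2. The maximum over $n$-point planar sets of each of the following is $\exp(\Theta(\log n/\log\log n))$: the chromatic number of the cover graph, the chromatic number of the rectangle Delaunay graph, the ratio $n/\alpha$ for either graph, and the conflict-free chromatic number for rectangles.

*Proof.* A diagram is a spanning subgraph of the cover graph of its vertex set, which in turn is a spanning subgraph of the rectangle Delaunay graph. A conflict-free colouring properly colours the latter. So Theorem 1 gives all the lower bounds, and Keller's theorems give the upper bounds in (2).

A graph with chromatic number $\chi\ge3$ has a subgraph of minimum degree at least $\chi-1$. If its girth is at least $g$, then $n\ge(\chi-2)^{\lfloor (g-1)/2\rfloor}$. Thus $\chi\le n^{4/g}+2\le n^{5/g}$ for $4\le g\le\log n$. The smaller of this bound and Keller's gives (1). ∎

The graphs in Theorem 1 are subgraphs of cover graphs. For entire cover graphs, Trotter and Wang conjectured that bounded poset dimension and girth at least five force bounded chromatic number [TW, Conjecture 5.1]. This fails for every girth and every dimension bound $d\ge2$.

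**Theorem 3.** For all positive integers $g$ and $r$ there is a poset of dimension at most two whose cover graph has girth at least $g$ and chromatic number exactly $r$.

The growth rate of Theorem 1 is impossible in this stricter setting.

**Proposition 4.** If the cover graph of an $n$-element poset of dimension at most two has no $4$-cycle, then its chromatic number is at most $6\lceil\log_2n\rceil+1$.

Our optimality claim concerns eye parameter two, not the larger class of graphs of incidence dimension four. Unlike [TW, Theorem 2.7], we do not prescribe the height of a poset.

### Method

As in [TW] and [T], we put smaller configurations in thin horizontal and vertical strips. The new ingredient is a product of random diagrams that essentially squares a weighted form of the independence ratio. After $d$ rounds this ratio is $\exp(-\Omega(2^d))$, while the number of points is $\exp(O(d2^d))$. The analysis uses the conditioning argument known as correlation rounding [BRS, RT]. Large girth is then obtained by random sparsification and Erdős's deletion method.

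## 2. A product of random diagrams

Write $[N]=\{0,\dots,N-1\}$. Norms and inner products are Euclidean and unnormalized. For a diagram $\Gamma$ with vertices in $[N]^2$ and weights $u,w:[N]\to[0,\infty)$, put
$$Z_\Gamma(u,w)=\max_{A\text{ independent in }\Gamma}\ \sum_{(x,y)\in A}u(x)w(y).$$

For $d\ge0$ define
$$M_d=2^{1000\cdot2^d},\qquad N_0=K_0=2,\qquad N_{d+1}=(N_dM_d)^2,\qquad K_{d+1}=K_dM_d.$$
Then $K_d$ divides $N_d$, and $\log_2N_d=2^d(1+1000d)$. Also put
$$\ell_d=(3\cdot2^d-2)\frac{N_d}{K_d},\qquad \rho_d=0.93^{\,2^d-1},\qquad \beta_d=2^{10(2^d-1)},\qquad p_d=0.9^{\,2^d+1}.$$

**Proposition 5.** For every $d\ge0$ there is a random diagram $\Gamma_d$ with vertices in $[N_d]^2$, determined by $\ell_d$ independent finite-valued random variables called *seeds*, with the following properties.

- **(a)** $\mathbb E|V(\Gamma_d)|\ge\rho_dN_d$, and the maximum degree is always at most $2^dM_d$.
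- **(b)** Each point of $[N_d]^2$ is a vertex with probability at most $\beta_d/N_d$.
- **(c)** If one seed is changed, the old and new diagrams become identical after deleting at most $K_d$ vertices from each.
- **(d)** There are at most $M_d^{\ell_d}$ pairs consisting of a seed vector and a maximal independent set of the resulting diagram.
- **(e)** For all fixed $u,w:[N_d]\to[0,\infty)$,
$$\mathbb E Z_{\Gamma_d}(u,w)\le p_d\|u\|\|w\|.$$

We prove this by induction on $d$. This section gives the construction and checks (a)–(d). Section 3 proves (e).

### The base case

Use one fair coin. On heads, $\Gamma_0$ has the two adjacent vertices $(0,0),(1,1)$. On tails, it has the two nonadjacent vertices $(0,1),(1,0)$. Properties (a)–(d) are immediate. Moreover,
$$\mathbb EZ_{\Gamma_0}(u,w)=\tfrac12\bigl(\max\{u(0)w(0),u(1)w(1)\}+u(0)w(1)+u(1)w(0)\bigr).$$
The matrices $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ have operator norm $(1+\sqrt5)/2$. Since $(1+\sqrt5)/4<0.81=p_0$, property (e) holds.

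### The construction

Suppose $\Gamma_d$ is given. Put $k=2^d$, and drop the subscript $d$ from $M,N,K,\ell,\rho,\beta,p$. Let
$$\Omega=[N]\times[M]\times[N]\times[M],\qquad \widehat N=|\Omega|=N_{d+1}.$$
Identify $\Omega$ with $[\widehat N]$ by the lexicographic order.

Divide $[N]$ into $N/K$ intervals of length $K$. A *random shift* is a function on $[N]$ that is constant on each interval, the $N/K$ values being independent and uniform in the set
$$\{M-1,\ M,\ \dots,\ M-2+M/32\}.$$
This set has $M/32$ elements. For each of its elements $\sigma$, the equation $t+t'=\sigma$ has between $31M/32$ and $M$ solutions in $[M]^2$.

Make the following choices independently.

- For each *column* $(a,s)\in[N]\times[M]$, take a copy $C_{a,s}$ of $\Gamma_d$ and a random shift $\sigma_{a,s}$.
- For each *row* $(b,t)\in[N]\times[M]$, take a copy $R_{b,t}$ of $\Gamma_d$ and a random shift $\tau_{b,t}$.

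Each row or column uses
$$q=\ell+N/K=(3k-1)N/K$$
seeds. The total number of seeds is $2NMq=\ell_{d+1}$.

The vertices of $\widehat\Gamma=\Gamma_{d+1}$ are the points $(x,y)\in\Omega^2$, written
$$x=(a,s,b',t'),\qquad y=(b,t,a',s'),$$
that satisfy
$$(b',b)\in V(C_{a,s}),\qquad t+t'=\sigma_{a,s}(b),\tag{1}$$
$$(a,a')\in V(R_{b,t}),\qquad s+s'=\tau_{b,t}(a).\tag{2}$$
Such a vertex lies in column $(a,s)$, with *column projection* $(b',b)$, and in row $(b,t)$, with *row projection* $(a,a')$. Its *address* is $(a,s,b,t)\in\Omega$.

Join two vertices if they lie in the same column and their column projections are adjacent, or if they lie in the same row and their row projections are adjacent.

### The result is a diagram

Given $x$, condition (1) determines $b$ and then $t$, after which (2) determines $a'$ and $s'$. So a vertex is determined by $x$. In the same way it is determined by $y$, and also by its address.

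Consider the vertices in one column that have a given column projection. They share $a,s,b,b'$ and have distinct values of $t$, so there are at most $M$ of them. Their vertical order is that of $t$, and their horizontal order is that of $t'=\sigma_{a,s}(b)-t$. Hence they form an antichain.

Now let $v_1,v_2$ lie in column $(a,s)$, and suppose that the projection of $v_2$ covers that of $v_1$. Then $v_1<v_2$. Any vertex $v$ with $v_1<v<v_2$ lies in the same column, and its projection lies weakly between those of $v_1$ and $v_2$. So $v$ has the same projection as $v_1$ or $v_2$, contradicting the antichain property. Thus $v_2$ covers $v_1$. The argument for rows is symmetric.

### Properties (a)–(d)

**(a)** Let $\gamma(b,t)$ be the probability that (1) has a solution $(b',t')$. It does not depend on $(a,s)$, and $\sum_{b,t}\gamma(b,t)\ge\frac{31}{32}M\rho N$. Define $\gamma'(a,s)$ similarly from (2). Rows and columns are independent, so
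$$\mathbb E|V(\widehat\Gamma)|=\sum_{a,s,b,t}\gamma(b,t)\gamma'(a,s)\ge(31/32)^2\rho^2\widehat N\ge\rho_{d+1}\widehat N.$$
The maximum degree is at most $2M\cdot2^dM=2^{d+1}M_{d+1}$.

**(b)** For fixed $(x,y)$, the four conditions in (1) and (2) are independent. They all hold with probability at most $(\beta/N)^2(32/M)^2=\beta_{d+1}/\widehat N$.

**(c)** If a seed of $C_{a,s}$ changes, delete the vertices of that column whose projections are among the at most $K$ exceptional vertices given by induction. If a seed of $\sigma_{a,s}$ changes, delete the vertices of that column whose digit $b$ lies in the affected interval. In either case at most $KM=K_{d+1}$ vertices are deleted from each diagram, and the remaining vertices and edges agree. Rows are symmetric.

**(d)** Let $U=(U_{a,s})$ and $W=(W_{b,t})$ be families of maximal independent sets of the $C_{a,s}$ and the $R_{b,t}$, respectively. Let $A(U,W)$ consist of the vertices whose two projections lie in the corresponding members of $U$ and $W$. This set is independent.

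Every independent set of $\widehat\Gamma$ has independent projections, so it is contained in some $A(U,W)$. Hence every maximal independent set equals some $A(U,W)$.

For a single row or column, there are at most $M^\ell M^{N/K}=M^q$ possibilities for its seeds together with a maximal independent set of its diagram. So there are at most $M^{2NMq}\le M_{d+1}^{\ell_{d+1}}$ pairs in all.

## 3. The squaring inequality

We keep the notation of Section 2 and use two standard facts. All random variables here take finitely many values. The symbols $\mathbf H$ and $\mathbf I$ denote entropy and mutual information.

**Fact A.** If $f(X)$ and $h(Y)$ take values in $[0,1]$, then for any random variable $T$,
$$\mathbb E[f(X)h(Y)]\le\mathbb E\bigl[\mathbb E[f(X)\mid T]\,\mathbb E[h(Y)\mid T]\bigr]+\sqrt{\mathbf I(X;Y\mid T)/2}.$$
This is Pinsker's inequality conditioned on $T$, followed by Jensen's inequality.

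**Fact B.** Let $\Phi_1,\dots,\Phi_L$ be functions of the same $j$ independent random variables. Suppose that changing one variable changes each $\Phi_i$ by at most $D$. Then
$$\mathbb E\max_i(\Phi_i-\mathbb E\Phi_i)\le D\sqrt{j\log L/2}.$$
Indeed, the bounded differences inequality [M] gives $\mathbb Ee^{\lambda(\Phi_i-\mathbb E\Phi_i)}\le e^{\lambda^2jD^2/8}$. The expected maximum is therefore at most $(\log L)/\lambda+\lambda jD^2/8$ for every $\lambda>0$, and we optimize over $\lambda$.

Put $m=\sqrt M$, which is an integer, and $\delta=M^{-1/5}$. We have $\log M\le1000k$ and $\log(NM)\le1001k^2$. Since $M^{1/20}=2^{50k}$, it follows that
$$\max\left\{\sqrt{\frac{\log(NM)}m},\ 3k\sqrt{\frac{m\log M}M}\right\}\le100k^2M^{-1/4}\le\delta.\tag{3}$$

We first treat bounded weights.

**Lemma 6.** For all fixed $u,w:\Omega\to[0,1]$,
$$\mathbb EZ_{\widehat\Gamma}(u,w)\le p^2\|u\|\|w\|+4M^{-1/10}\widehat N.$$

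*Proof.* For each seed vector, fix families $U,W$ of maximal independent sets such that $A(U,W)$ attains $Z_{\widehat\Gamma}(u,w)$. Each $U_{a,s}$ and $W_{b,t}$ may depend on all the seeds.

Define
$$X_{a,s,b}=\begin{cases}(b',\sigma_{a,s}(b))&\text{if }(b',b)\in U_{a,s}\text{ for some }b',\\ *&\text{otherwise,}\end{cases}$$
$$Y_{b,t,a}=\begin{cases}(a',\tau_{b,t}(a))&\text{if }(a,a')\in W_{b,t}\text{ for some }a',\\ *&\text{otherwise.}\end{cases}$$
The digits $b'$ and $a'$ are unique when they exist. Each of these variables takes at most $NM$ values.

We extend functions on $\Omega$ by zero when a digit is out of range. For $\omega=(a,s,b,t)\in\Omega$, put
$$F(\omega)=u(a,s,b',\sigma-t)\quad\text{if }X_{a,s,b}=(b',\sigma),$$
$$G(\omega)=w(b,t,a',\tau-s)\quad\text{if }Y_{b,t,a}=(a',\tau).$$
Set the value to zero when the relevant variable is $*$. Then $F,G\in[0,1]^\Omega$. Summing the weight of $A(U,W)$ by addresses gives
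$$Z_{\widehat\Gamma}(u,w)=\langle F,G\rangle.\tag{4}$$

**Step 1: conditioning on a few columns removes the correlation.** For any $a,b,t$ and any sequence $s_1,\dots,s_m\in[M]$, the chain rule gives
$$\sum_{i=1}^m\mathbf I\bigl(X_{a,s_i,b};Y_{b,t,a}\mid X_{a,s_1,b},\dots,X_{a,s_{i-1},b}\bigr)\le\mathbf H(Y_{b,t,a})\le\log(NM).$$
Average over $a,b,t$ and over all sequences. For some $i$ and some fixed $s_1,\dots,s_{i-1}$, the average of the $i$th term over $a,s_i,b,t$ is at most $\log(NM)/m$.

Let $S=\{s_1,\dots,s_{i-1}\}$ and $T_{a,b}=(X_{a,s,b})_{s\in S}$. Thus $S$ is a deterministic set of size at most $m$, and
$$\frac1{\widehat N}\sum_{a,s,b,t}\mathbf I(X_{a,s,b};Y_{b,t,a}\mid T_{a,b})\le\frac{\log(NM)}m.$$
Define random vectors $\bar F,\bar G\in[0,1]^\Omega$ by
$$\bar F(\omega)=\mathbb E[F(\omega)\mid T_{a,b}],\qquad\bar G(\omega)=\mathbb E[G(\omega)\mid T_{a,b}],\qquad\omega=(a,s,b,t).$$
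Apply Fact A in each coordinate. By concavity of the square root and (3),
$$\mathbb E\langle F,G\rangle\le\mathbb E\langle\bar F,\bar G\rangle+\delta\widehat N.\tag{5}$$

**Step 2: the conditioned vectors have few possible values.** All the variables $T_{a,b}$ are determined by the seeds and the sets $U_{a,s}$ of the columns with $s\in S$. There are at most $Nm$ such columns. As in the proof of (d), each has at most $M^q$ possibilities for these data. Hence each of $\bar F$ and $\bar G$ takes values in a deterministic set of at most
$$L=M^{qNm}$$
vectors.

**Step 3: the conditioned vectors have small norm.** For a fixed $z\in[0,1]^\Omega$, define
$$\Phi(z)=\sum_{a,s}\ \max_{A\text{ independent in }C_{a,s}}\ \sum_{(b',b)\in A}\ \sum_{t'\in[M]}u(a,s,b',t')\,z\bigl(a,s,b,\sigma_{a,s}(b)-t'\bigr).$$
Taking $A=U_{a,s}$ shows that $\langle F,z\rangle\le\Phi(z)$ for every $z$ and every seed vector.

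To bound $\mathbb E\Phi(z)$, condition on the shifts and put
$$u_{a,s,t'}(b')=u(a,s,b',t'),\qquad z_{a,s,t'}(b)=z\bigl(a,s,b,\sigma_{a,s}(b)-t'\bigr).$$
Then
$$\Phi(z)\le\sum_{a,s,t'}Z_{C_{a,s}}(u_{a,s,t'},z_{a,s,t'}).$$
Also $\sum\|u_{a,s,t'}\|^2=\|u\|^2$ and $\sum\|z_{a,s,t'}\|^2\le\|z\|^2$. The diagrams $C_{a,s}$ are independent of the shifts. So the inductive hypothesis (e) and Cauchy–Schwarz give
$$\mathbb E\Phi(z)\le p\|u\|\|z\|.\tag{6}$$

The variable $\Phi(z)$ depends only on the $NMq$ column seeds. In its definition, each vertex $(b',b)$ has a weight in $[0,M]$. Changing a seed of a diagram changes $\Phi(z)$ by at most $KM$, by (c). Changing a seed of a shift alters at most $K$ vertex weights, so it too changes $\Phi(z)$ by at most $KM$.

Let $\mathcal Z$ be the set of possible values of $\bar F$. By Fact B, Step 2, the bound $qK\le3kN$, and (3),
$$\begin{aligned}\mathbb E\max_{z\in\mathcal Z}\bigl(\Phi(z)-\mathbb E\Phi(z)\bigr)&\le KM\sqrt{NMq\cdot qNm\log M}\\&\le3kN^2M^2\sqrt{\frac{m\log M}M}\le\delta\widehat N.\end{aligned}\tag{7}$$

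Each coordinate of $\bar F$ is a conditional expectation of the corresponding coordinate of $F$. Hence $\mathbb E\|\bar F\|^2=\mathbb E\langle F,\bar F\rangle$. By (6), for every seed vector,
$$\langle F,\bar F\rangle\le\Phi(\bar F)\le p\|u\|\|\bar F\|+\max_{z\in\mathcal Z}\bigl(\Phi(z)-\mathbb E\Phi(z)\bigr).$$
Take expectations and use (7). The number $\nu=(\mathbb E\|\bar F\|^2)^{1/2}$ satisfies $\nu^2\le p\|u\|\nu+\delta\widehat N$, and therefore
$$(\mathbb E\|\bar F\|^2)^{1/2}\le p\|u\|+\sqrt{\delta\widehat N}.\tag{8}$$

For $G$, use instead
$$\Phi'(z)=\sum_{b,t}\ \max_{A\text{ independent in }R_{b,t}}\ \sum_{(a,a')\in A}\ \sum_{s'\in[M]}z\bigl(a,\tau_{b,t}(a)-s',b,t\bigr)\,w(b,t,a',s').$$
This satisfies $\langle G,z\rangle\le\Phi'(z)$ and $\mathbb E\Phi'(z)\le p\|z\|\|w\|$. It has differences at most $KM$ in the $NMq$ row seeds. Since $\bar G$ also has at most $L$ values, the same argument gives
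$$(\mathbb E\|\bar G\|^2)^{1/2}\le p\|w\|+\sqrt{\delta\widehat N}.\tag{9}$$

**Step 4: conclusion.** Combine (4), (5), (8) and (9) using Cauchy–Schwarz. Since $\|u\|,\|w\|\le\sqrt{\widehat N}$ and $p\le1$,
$$\mathbb EZ_{\widehat\Gamma}(u,w)\le p^2\|u\|\|w\|+(2\sqrt\delta+2\delta)\widehat N.$$
Finally, $2\sqrt\delta+2\delta\le4M^{-1/10}$. ∎

### Proof of (e)

Let $u,w:\Omega\to[0,\infty)$ be nonzero. By homogeneity, assume $\|u\|^2=\|w\|^2=\widehat N$. Put $\Lambda=M^{1/30}$. Write $u=u_0+u_1$, where $u_0$ keeps the values at most $\Lambda$ and $u_1$ keeps the larger values. Split $w=w_0+w_1$ in the same way.

Lemma 6, applied to $u_0/\Lambda$ and $w_0/\Lambda$, gives
$$\mathbb EZ_{\widehat\Gamma}(u_0,w_0)\le(p^2+4\Lambda^2M^{-1/10})\widehat N=(p^2+4M^{-1/30})\widehat N.$$

The sums $\sum u_1$ and $\sum w_1$ are at most $\widehat N/\Lambda$. The sums $\sum u$ and $\sum w$ are at most $\widehat N$. Property (b), already proved for $\widehat\Gamma$, gives
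$$\mathbb E\sum_{(x,y)\in V(\widehat\Gamma)}\bigl(u_1(x)w(y)+u(x)w_1(y)\bigr)\le2\beta_{d+1}M^{-1/30}\widehat N.$$

We have $u(x)w(y)\le u_0(x)w_0(y)+u_1(x)w(y)+u(x)w_1(y)$. Also $4+2\beta_{d+1}\le2^{20k}$ and $M^{-1/30}\le2^{-33k}$. Hence
$$\mathbb EZ_{\widehat\Gamma}(u,w)\le(p^2+2^{-13k})\widehat N\le\tfrac{10}9p^2\widehat N=p_{d+1}\|u\|\|w\|.$$
The second inequality uses $2^{-13k}\le0.09\cdot0.81^k=p^2/9$. This completes the proof of Proposition 5. ∎

## 4. Proof of Theorem 1

**Lemma 7.** Let $\Gamma$ be a diagram with $n_0\ge1$ vertices, maximum degree at most $\Delta$, and $\alpha(\Gamma)\le\theta n_0$, where $\Delta\ge1$ and $0<\theta\le1$. For every $g\ge4$ there is a nonempty diagram $\Gamma'$ of girth at least $g$ with
$$|V(\Gamma')|\le9n_0^2(3\Delta/\theta^2)^g,\qquad\alpha(\Gamma')\le4\theta|V(\Gamma')|.$$

*Proof.* Put $D=3/\theta^2$ and $J=\lceil8n_0(\Delta D)^g\rceil$. Replace each vertex by a *cluster*: an antichain of $J$ points very close to it. If two vertices were adjacent, every pair between their clusters is a covering pair. Make each such pair an edge independently with probability $D/J$.

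Consider the event that, for some edge of $\Gamma$, the two clusters contain subsets of size at least $\theta J$ with no edge between them. Its probability is at most
$$n_0\Delta\,4^Je^{-D\theta^2J}\le n_0\Delta e^{-J}<1/4.$$
Outside this event, an independent set contains $\theta J$ or more points in at most $\theta n_0$ clusters. Its size is then at most $2\theta n_0J$.

The expected number of cycles of length less than $g$ is at most
$$\sum_{j=3}^{g-1}n_0J(\Delta J)^{j-1}(D/J)^j\le n_0(\Delta D)^g\le J/8.$$
So with probability at least $3/4$ there are at most $J/2$ such cycles.

Choose an outcome with both properties, and delete a vertex from each short cycle. Deleting points preserves the remaining covering pairs. The resulting diagram has between $n_0J/2$ and $n_0J$ vertices, girth at least $g$, and independence number at most $2\theta n_0J$. ∎

*Proof of Theorem 1.* Let $k=2^d$ and $\theta=(30/31)^k$. Then $p_d<\theta\rho_d$. Taking $u=w=1$ in Proposition 5 gives
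$$\mathbb E\bigl[\alpha(\Gamma_d)-\theta|V(\Gamma_d)|\bigr]<0.$$
So some realization is nonempty and has independence ratio less than $\theta$. It has at most $2^{k(1+1000d)}$ vertices and maximum degree at most $2^{1001k}$.

Since $3/\theta^2\le2^{2k}$, Lemma 7 gives a diagram of girth at least $g$ and independence ratio at most $4\theta$ on
$$n_1\le\exp\bigl(2000\,k(d+g)\bigr)\tag{10}$$
vertices.

Put $h=\log n/(g+\log\log n)$, and let $h_0$ be a sufficiently large absolute constant. If $h\ge h_0$, choose $d\ge0$ with $h/8000<k\le h/4000$. Then $k\le\log n$, so $d\le2\log\log n$, and (10) gives $n_1\le n$.

Take $\lceil n/n_1\rceil$ mutually incomparable translates of the diagram, and delete vertices until exactly $n$ remain. The result has girth at least $g$ and independence number at most
$$8\theta n\le8(30/31)^{h/8000}n\le e^{-ch}n$$
for an absolute constant $c>0$.

If $h<h_0$, take $\lfloor n/2\rfloor$ mutually incomparable edges, together with an isolated vertex if $n$ is odd. This diagram has no cycles and has $\alpha\le2n/3$. That suffices after decreasing $c$. ∎

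## 5. Entire cover graphs of large girth

### Proof of Theorem 3

We may assume $g\ge4$. A single point and a two-element chain handle $r=1$ and $r=2$. Suppose that $r\ge2$ and that $P$ is a poset of dimension at most two whose cover graph $G$ has girth at least $g$ and chromatic number $r$.

We start with the Descartes-type step used in [TW]. We then add a grid of chains, which removes all unwanted covering pairs without creating short cycles.

**The main points.** By the theorem of Erdős and Hajnal [EH], there is a finite $|P|$-uniform hypergraph $(B,\mathcal E)$ of girth at least $g$ in which every $r$-colouring of $B$ has a monochromatic edge. Its incidence graph has no cycle shorter than $2g$.

Choose injections $\xi:B\to g\mathbb Z$ and $\eta:\mathcal E\sqcup B\to g\mathbb Z$, with $\eta(E)<\eta(b)$ for all $E\in\mathcal E$ and $b\in B$. For each incidence $b\in E$, place a point $v_{E,b}$ at $(\xi(b),\eta(E))$. For each $b\in B$, place a point $v_b$ at $(\xi(b),\eta(b))$. Call these the *main points*. Those with the same value of $\eta$ form a row, and those with the same value of $\xi$ form a column.

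Perturb each coordinate by less than $1/4$ so that:

- each row $\{v_{E,b}:b\in E\}$ is a copy of $P$;
- in the column of $b$, the points $v_{E,b}$ form an antichain, and all of them are less than $v_b$.

Both conditions can be met. The horizontal order within a row is already fixed, so the first condition is obtained by choosing the vertical perturbations. Likewise, the second is obtained by choosing the horizontal perturbations.

Let $H$ be the union of the cover graphs of the rows and of the columns. It consists of disjoint copies of $G$ and the edges $v_{E,b}v_b$.

Giving all the $v_b$ one new colour shows that $\chi(H)\le r+1$. In a proper $r$-colouring, some $E$ would have all $v_b$ with $b\in E$ of one colour. The row of $E$ would then use only $r-1$ colours, which is impossible. Thus $\chi(H)=r+1$.

A cycle of $H$ either lies in a copy of $G$ or gives, after contracting these copies, a nonempty closed trail in the incidence graph. So $H$ has girth at least $g$.

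**The grid.** Add all points of $(\mathbb Z+\frac12)^2$ in a large square, and call the resulting planar poset $Q$. Each main point $v$ lies in the interior of its own unit grid cell. Let $v^-$ and $v^+$ be the lower left and upper right corners of that cell. The covering pairs of $Q$ are exactly:

1. the edges of $H$;
2. the horizontal and vertical unit steps of the grid;
3. the pairs $v^-<v$ and $v<v^+$ for main points $v$.

Indeed, comparable main points in different rows and different columns have a grid point between them. The rectangle spanned by two points of one row or column contains only points of that row or column. Every grid point greater than $v$ is at least $v^+$, and every grid point less than $v$ is at most $v^-$. Finally, comparable grid points have another grid point between them unless they form a unit step, and no main point lies on a grid line.

Replace every grid point by a chain of $g+1$ elements, obtaining a poset $Q^*$. Substituting these chains as consecutive blocks in two linear orders realizing $Q$ shows that $\dim(Q^*)\le2$.

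Regard each main point as a one-element chain. The cover graph $G^*$ of $Q^*$ consists of the paths along the chains, together with an edge from the top of the chain of $z$ to the bottom of the chain of $z'$ for each covering pair $z<z'$ of $Q$.

**Girth.** Interior elements of the chains have degree two. So a cycle using an edge of a chain uses all $g$ edges of that chain. It remains to consider cycles that avoid chain edges and are not contained in $H$.

An edge of type 2 joins the top at a grid point $z$ to the bottom at $z+(1,0)$ or $z+(0,1)$. Along these edges, each top or bottom has at most two neighbours: one with a larger value of $x-y$ and one with a smaller value. Hence the edges of type 2 form disjoint paths, which we call *zigzags*. We allow a zigzag to be a single vertex.

Along a zigzag, $x+y$ is constant on the tops and is greater by exactly one on the bottoms. A main point $v$ has two neighbours outside $H$: the top at $v^-$ and the bottom at $v^+$. Their coordinate sums differ by two, so they lie on different zigzags.

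A cycle of the remaining kind therefore contains a zigzag subpath joining neighbours of two distinct main points. The centres of their cells differ by at least $g$ in some coordinate. So the subpath has at least $g-1$ edges, and the cycle has length greater than $g$.

**Chromatic number.** Since $H\subseteq G^*$, we have $\chi(G^*)\ge r+1$. Conversely, colour $H$ with $r+1\ge3$ colours. Each zigzag vertex has at most one main neighbour, so the colouring extends greedily along every zigzag. It then extends to the interior chain elements, which have degree two. Hence $\chi(G^*)=r+1$, completing the induction. ∎

### Proof of Proposition 4

Represent the poset by points with distinct horizontal and distinct vertical coordinates, and let $G$ be its cover graph. Write $y(v)$ for the height of a point $v$. Fix a vertical line missing all the points.

For a point $a$ on the left, let $a^*$ be the least height of a point on the left that is greater than $a$. For a point $b$ on the right, let $b_*$ be the greatest height of a point on the right that is less than $b$. If there is no such point, use a number above, respectively below, all heights. Then $b$ covers $a$ if and only if
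$$b_*<y(a)<y(b)<a^*.$$
Equivalently, the vertical segment $\{y(a)\}\times[y(a),a^*]$ crosses the horizontal segment $[b_*,y(b)]\times\{y(b)\}$.

Intersection graphs of horizontal and vertical segments without $4$-cycles are known to have linearly many edges (see [KMN]). We include the short count. Let $S$ be any set of vertices, and let $e$ be the number of edges of $G[S]$ crossing the line. Form a plane graph whose vertices are the $e$ crossings among the segments of $S$, joining consecutive crossings along each segment. It has at least $2e-|S|$ edges.

This plane graph has no triangle. A $4$-cycle in it would be a rectangle and would give a $4$-cycle in $G$. By Euler's formula it therefore has at most $5e/3$ edges. Hence $e\le3|S|$.

Repeatedly bisecting $S$ by vertical lines shows that $G[S]$ has at most $3|S|\lceil\log_2n\rceil$ edges. So every nonempty subgraph of $G$ has a vertex of degree at most $6\lceil\log_2n\rceil$, and greedy colouring gives the result. ∎

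## References

[BRS] B. Barak, P. Raghavendra and D. Steurer, Rounding semidefinite programming hierarchies via global correlation, *Proc. FOCS* (2011).

[CPST] X. Chen, J. Pach, M. Szegedy and G. Tardos, Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles, *Random Structures & Algorithms* 34 (2009), 11–23.

[D] G. Damásdi, Coloring questions on axis-parallel rectangles and arithmetic progressions, arXiv:2602.18235 (2026).

[EH] P. Erdős and A. Hajnal, On chromatic number of graphs and set-systems, *Acta Math. Acad. Sci. Hungar.* 17 (1966), 61–99.

[JKL] Z. Jin, M. Kwan and L. Lichev, Colouring random Hasse diagrams and box-Delaunay graphs, preprint (2025).

[K] C. Keller, Subpolynomial coloring of rectangle Delaunay graphs, arXiv:2612.09149 (2026).

[KMN] M. J. Katz, J. S. B. Mitchell and Y. Nir, Orthogonal segment stabbing, *Comput. Geom.* 30 (2005), 197–205.

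[KN] I. Kříž and J. Nešetřil, Chromatic number of Hasse diagrams, eyebrows and dimension, *Order* 8 (1991), 41–48.

[M] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.

[RT] P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, *Proc. SODA* (2012).

[T] I. Tomon, Box-Delaunay graphs of large chromatic number, arXiv:2609.01439 (2026).

[TW] W. T. Trotter and R. Wang, Incidence posets and cover graphs, arXiv:1308.2471 (2013).
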